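\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\TC}{{\sf TC}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Topological complexity and Sard's theorem]{Topological complexity, group actions and Sard's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Topological complexity, transformation groups, Sard's theorem}
\subjclass[2020]{55M30 (Primary); 57S15, 58K05 (Secondary)}

\begin{abstract}
We give a short proof of Grant's upper bound for the topological complexity of a closed manifold with a locally smooth action of a compact Lie group. The motion planner is written down directly, and neither the orbit space nor dimension theory is used. The same construction proves Grant's bound for closed maps.
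\end{abstract}

\maketitle

\section{Introduction}

Farber \cite{Far} introduced the {\em topological complexity} $\TC(X)$ to count the continuous rules needed to steer a mechanical system with configuration space $X$ between any two states. Write $\mathscr{P}X$ for the space of paths $I=[0,1]\to X$, with the compact-open topology. Then $\TC(X)$ is the least number of open sets covering $X\times X$ over each of which the end-point map
\[
\pi\co \mathscr{P}X\to X\times X,\qquad \pi(\gamma)=\big(\gamma(0),\gamma(1)\big)
\]
has a continuous section.

A connected manifold always satisfies $\TC(X)\leq 2\dim(X)+1$. Grant \cite[Theorem 5.2]{Gr} showed that a suitable group action lowers this estimate by the dimension of a principal orbit. Our purpose is to give a simpler proof of his theorem. In the statement, $G_x$ is the stabiliser of $x$, and $F(H,X)$ is the set of points fixed by the subgroup $H$.

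\begin{thm}[Theorem \ref{action}]\label{introaction}
Let a compact Lie group $G$ act locally smoothly on a closed, connected smooth manifold $X$, and let $P$ be a principal orbit. Assume that each pair $x,y\in X$ satisfies at least one of the following:
\begin{enumerate}
\item $F(G_x\cap G_y,X)$ is path-connected;
\item both $x$ and $y$ are fixed by $G$.
\end{enumerate}
Then
\[
\TC(X)\leq 2\dim(X)-\dim(P)+1.
\]
\end{thm}

The original proof, modelled on work of Oprea and Walsh \cite{OW} on Lusternik-Schnirelmann category, takes place in the orbit space $(X\times X)/G$. It uses local smoothness of the diagonal action, the formula for the covering dimension of an orbit space \cite[Theorem IV.3.8]{Bre}, and a theorem on closed maps. The last of these rests in turn on a lemma which refines a cover of a $d$-dimensional space into $d+1$ families of disjoint sets. Daundkar's extension to higher topological complexity \cite[Section 4]{Da} takes the same route. Bounds of this type can also be obtained by equivariant obstruction theory (compare \cite[Section 3]{Gr2}), but this needs a $G$-CW structure, which the hypotheses do not provide.

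We need none of these results. Put $d=2\dim(X)-\dim(P)$. We take finitely many local sections $s_i$ of $\pi$, and invariant functions $f_i$ such that $s_i$ is defined wherever $f_i>0$. For positive thresholds $c_0,\ldots,c_d$, the $k$-th rule of our motion planner is:
\begin{center}
{\em use $s_i$ for the first $i$ such that $f_i>c_k$.}
\end{center}
This is continuous where no $f_i$ equals $c_k$. All $d+1$ rules can therefore fail at one point only if $(c_0,\ldots,c_d)$ is a value of some map $(f_{i_0},\ldots,f_{i_d})$. But a smooth invariant map has rank at most $d$, so Sard's theorem excludes this for almost all thresholds. When the action is only locally smooth, we let the thresholds be invariant functions and apply Sard's theorem in one product of tubes at a time.

The theorem on closed maps \cite[Theorem 4.3]{Gr} is no longer needed for Theorem \ref{introaction}, but it is of interest in itself. It follows from the same rule, with the pigeonhole principle in place of Sard's theorem. The notation $\TC_X$ is recalled in section 2.

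\begin{thm}[Theorem \ref{closed}]
Let $q\co X\times X\to Y$ be a closed map, where $X$ is an ENR and $Y$ is paracompact. If every fibre $A$ of $q$ has $\TC_X(A)\leq n$, then
\[
\TC(X)\leq(\dim Y+1)\cdot n.
\]
\end{thm}

Several ingredients are borrowed. The section over a single orbit is Grant's, and its extension to a neighbourhood is standard. Choosing the first coordinate above a threshold is the rounding procedure of C\u{a}linescu, Karloff and Rabani \cite{CKR} for the multiway cut problem. The use of several systems of cuts, with no point lying on all of them, goes back to Kolmogorov and Ostrand \cite{Os}, and was applied to category by Dranishnikov \cite{Dr}. Lemma \ref{generic} is modelled on the classical description of dimension by unstable values \cite[Chapter VI]{HW}, although we use no result of that theory.

\section{Local sections}

All maps are continuous. Throughout the paper we write $Z=X\times X$.

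\begin{defn}
A {\em rule} on a subspace $A\subseteq Z$ is a map $s\co A\to\mathscr{P}X$ such that $s(x,y)$ runs from $x$ to $y$ for all $(x,y)\in A$. We denote by $\TC_X(A)$ the least number of relatively open sets which cover $A$ and each carry a rule. Thus $\TC(X)=\TC_X(Z)$.
\end{defn}

An ENR is a space homeomorphic to a retract of an open subset of some $\R^N$. Closed smooth manifolds are examples. The next fact is well known (compare \cite[Lemma 2.7]{Gr}).

\begin{lemma}\label{extend}
If $X$ is an ENR, then any rule $s$ on a closed set $A\subseteq Z$ extends to a rule on an open neighbourhood of $A$.
\end{lemma}

\begin{proof}
Let $r\co\Omega\to X$ be a retraction, with $\Omega\subseteq\R^N$ open. Tietze's theorem gives a map $\sigma\co Z\times I\to\R^N$ with $\sigma(x,y,0)=x$, $\sigma(x,y,1)=y$, and $\sigma(z,t)=s(z)(t)$ for $z\in A$. The set $U=\{z\mid \sigma(\{z\}\times I)\subseteq\Omega\}$ contains $A$, and is open because $I$ is compact. The required rule on $U$ is $z\mapsto r\circ\sigma(z,\cdot)$.
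\end{proof}

\section{Invariant maps}

In this section and the next, a compact Lie group $G$ acts locally smoothly on a closed, connected smooth manifold $X$, and diagonally on $Z$. We fix a principal orbit $P\subseteq X$ and put
\[
d=2\dim(X)-\dim(P).
\]
Local smoothness means that $X$ is covered by {\em linear tubes}: invariant open sets equivariantly homeomorphic to $G\times_H V$, where $V$ is an orthogonal representation of a closed subgroup $H$. Call a product $T\subseteq Z$ of two linear tubes a {\em chart}. The charts cover $Z$. Each is an invariant open set with a smooth structure of its own, of dimension $2\dim(X)$, in which $G$ acts smoothly. These structures need not agree on overlaps.

We use three textbook facts.
\begin{itemize}
\item The principal orbits fill a dense subset of $X$ (\cite[Theorem IV.3.1]{Bre}; see also Remark \ref{dense}).
\item Sard's theorem: the critical values of a smooth map have measure zero \cite[Theorem 6.10]{Lee}.
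\item Smooth approximation: given maps $u\co T\to\R^k$ and $\delta\co T\to(0,\infty)$ on a smooth manifold, there is a smooth $w\co T\to\R^k$ with $|w-u|<\delta$ \cite[Theorem 6.21]{Lee}.
\end{itemize}
Let $E$ be the vector space of $G$-invariant maps $Z\to\R^{d+1}$, with the supremum norm.

\begin{lemma}\label{generic}
The nowhere vanishing maps form an open dense subset $E_0\subseteq E$.
\end{lemma}

\begin{proof}
Suppose first that $v\in E$ is smooth on a chart $T$. Its differential at $(x,y)\in T$ vanishes on the tangent space to the orbit of $(x,y)$. If $x$ lies on a principal orbit, this tangent space has dimension
\[
\dim G-\dim(G_x\cap G_y)\geq\dim G-\dim G_x=\dim P.
\]
So $v$ has rank at most $d$ on a dense subset of $T$, and hence, by continuity of the minors, on all of $T$. By Sard's theorem, $v(T)\subseteq\R^{d+1}$ has measure zero.

Now cover $Z$ by finitely many compact sets $K$, each contained in a chart. The maps with no zero on $K$ form an open subset of $E$, and $E_0$ is the intersection of these finitely many subsets. It suffices to show that each of them is dense.

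Let $K\subseteq T$, $u\in E$ and $\varepsilon>0$, and fix a metric on $Z$. Choose a smooth map $w$ on $T$ with $|w(z)-u(z)|<\min\{\varepsilon,\dist(z,Z\setminus T)\}$. Setting $w=u$ outside $T$ extends it continuously to $Z$. The average
\[
v(z)=\int_G w(gz)\,dg
\]
with respect to normalised Haar measure belongs to $E$, is smooth on $T$, and is within $\varepsilon$ of $u$. By the first paragraph there is a vector $a\notin v(T)$ with $|a|<\varepsilon$. Then $v-a$ has no zero on $K$ and is within $2\varepsilon$ of $u$.
\end{proof}

\begin{rem}\label{dense}
About principal orbits we really need only that the set $D=\{x\in X\mid \dim G-\dim G_x\geq\dim P\}$ is dense, and this can be seen directly. In a tube $G\times_H V$, the orbit of $[g,\xi]$ has dimension $\dim(G/H)$ plus the rank of the linear map $\mathfrak{h}\to V$, $\eta\mapsto\eta\xi$, where $\mathfrak{h}$ is the Lie algebra of $H$. The minors of this map are polynomials in $\xi$, so $D$ is dense in every tube which it meets. Hence the nonempty closed set $\overline{D}$ is open, and equals $X$ by connectedness.
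\end{rem}

\section{Group actions}

We can now write down the motion planner.

\begin{thm}\label{action}
Assume that $F(G_x\cap G_y,X)$ is path-connected whenever $x,y\in X$ are not both fixed by $G$. Then
\[
\TC(X)\leq d+1=2\dim(X)-\dim(P)+1.
\]
\end{thm}

\begin{proof}
Let $O\subseteq Z$ be the orbit of $(x,y)$. As in \cite{Gr}, it carries a rule. This is clear if $x$ and $y$ are both fixed, since $O$ is then a point. Otherwise join $x$ to $y$ by a path $\gamma$ in $F(G_x\cap G_y,X)$. The map $g\mapsto g\gamma$ descends to $G/(G_x\cap G_y)\cong O$, giving the rule $(gx,gy)\mapsto g\gamma$.

Extend this rule to an open set $U\supseteq O$ by Lemma \ref{extend}. Choose $\varphi\co Z\to[0,2]$ equal to $2$ on $O$ and to $0$ outside $U$. The function $f(z)=\min_{g\in G}\varphi(gz)$ is continuous and invariant, and also equals $2$ on $O$ and $0$ outside $U$. As $O$ varies, the open sets $\{f>1\}$ cover the compact space $Z$. We therefore have invariant functions $f_1,\ldots,f_m$, and rules $s_i$ on the sets $\{f_i>0\}$, such that $\max_i f_i>1$ everywhere.

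For each of the finitely many sequences $J=(i_0,\ldots,i_d)$ in $\{1,\ldots,m\}$, with repetitions allowed, put $f_J=(f_{i_0},\ldots,f_{i_d})\in E$. By Lemma \ref{generic} the set $\bigcap_J(f_J+E_0)$ is dense in $E$. Choose in it a map $c=(c_0,\ldots,c_d)$ at distance less than $\frac12$ from the constant $(\frac12,\ldots,\frac12)$. Then $0<c_k<1$ for all $k$, and
\begin{equation}\label{miss}
c(z)\neq f_J(z)\qquad\text{for all $z\in Z$ and all $J$.}
\end{equation}
Define open sets
\[
W_k=\{z\in Z\mid f_i(z)\neq c_k(z)\text{ for all }i\},\qquad k=0,\ldots,d.
\]
They cover $Z$. Indeed, if $z$ lay in none of them, then for each $k$ there would be an index $i_k$ with $f_{i_k}(z)=c_k(z)$, contradicting (\ref{miss}).

For $z\in W_k$ let $i(z)$ be the least $i$ with $f_i(z)>c_k(z)$; there is one because $c_k<1$. None of the functions $f_i-c_k$ vanishes on $W_k$, so their signs are locally constant there, and so is $i(z)$. Since $c_k>0$, the rule $s_{i(z)}$ is defined at $z$. Thus $z\mapsto s_{i(z)}(z)$ is a rule on $W_k$, and $\TC(X)\leq d+1$.
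\end{proof}

\begin{rem}
For a smooth action the thresholds can be constants. Replace each $f$ by the average of a smooth function $Z\to[0,2]$ which equals $2$ on $O$ and is supported in the invariant open set $\{f>0\}$. The first paragraph of the proof of Lemma \ref{generic}, with $T=Z$, shows that each $f_J(Z)$ has measure zero. So almost every $c\in(0,1)^{d+1}$ satisfies (\ref{miss}), and the rest of that lemma is not needed.
\end{rem}

\section{Closed maps}

Paracompact spaces are taken to be Hausdorff. We use covering dimension in the following standard form (see \cite[Theorems 5.1.9 and 7.2.4]{En}). If $Y$ is paracompact and $\dim Y\leq d$, then every open cover of $Y$ has a subordinate locally finite partition of unity in which at most $d+1$ functions are nonzero at any point.

\begin{thm}\label{closed}
Let $q\co X\times X\to Y$ be a closed map, where $X$ is an ENR and $Y$ is paracompact. If every fibre $A$ of $q$ has $\TC_X(A)\leq n$, then
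\[
\TC(X)\leq(\dim Y+1)\cdot n.
\]
\end{thm}

\begin{proof}
We may assume that $d=\dim Y$ is finite. Each fibre $q^{-1}(y)$ is closed in the metrisable space $Z$, so by shrinking an open cover we can cover it by $n$ closed sets carrying rules. By Lemma \ref{extend} these extend to rules $s^y_j$ on open sets $U^y_j\subseteq Z$, for $j=1,\ldots,n$. Since $q$ is closed, $Y\setminus q(Z\setminus\bigcup_jU^y_j)$ is an open neighbourhood of $y$. Take a partition of unity as above, subordinate to these neighbourhoods, and compose it with $q$. We obtain a locally finite partition of unity $\{f_\alpha\}$ on $Z$, with at most $d+1$ functions nonzero at any point, such that each $f_\alpha$ vanishes outside $\bigcup_jU_j^{y(\alpha)}$ for some $y(\alpha)\in Y$. Order the indices $\alpha$ linearly.

Fix distinct numbers $c_0,\ldots,c_d$ in the interval $(0,\frac1{d+1})$, and put
\[
W_k=\{z\in Z\mid f_\alpha(z)\neq c_k\text{ for all }\alpha\}.
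\]
The largest of the values $f_\alpha(z)$ is at least $\frac1{d+1}$, so it exceeds every $c_k$. There are at most $d$ other nonzero values, so one of the $d+1$ thresholds is missed. Hence the $W_k$ cover $Z$.

By local finiteness, $W_k$ is open and the least index $\alpha(z)$ with $f_{\alpha(z)}(z)>c_k$ is locally constant on it. The sets
\[
W_{kj}=\{z\in W_k\mid z\in U_j^{y(\alpha(z))}\}
\]
are therefore open, and carry the rules $z\mapsto s_j^{y(\alpha(z))}(z)$. These $(d+1)n$ sets cover $Z$.
\end{proof}

\end{document}
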